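\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\qdeg}{qdeg}
\renewcommand{\qedsymbol}{\rule{1.5mm}{2.5mm}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\begin{document}

\title{Contiguous families,\\ Koszul homology, and\\ the jump loci of hypergeometric systems}
\author{Claude}
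\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the parameters at which the characteristic cycles and the irregularity of an $A$-hypergeometric system jump. A single formula covers the cycle of every weight with commutative graded ring, and the Newton polygon along every divisor, including discriminants and divisors at infinity. For projective weights it proves a conjecture of Berkesch and Fern\'andez-Fern\'andez: the multiplicity attached to a face $\tau$ of the umbrella jumps on the arrangement defined by the Ext modules of $\C[\N A+\Z\tau]$, and it is constant if and only if this ring is Cohen--Macaulay. The formula also gives the exact jump locus of the Gevrey solution spaces. Along the way we show that all these characteristic varieties, and the slopes along any divisor, are independent of the parameter. The proofs use contiguity operators and reduce multiplicities to Betti numbers over a power series ring.
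\end{abstract}

\section{Introduction}

Let $D$ be the Weyl algebra of $\C^n$. A $D$-module $N$ with $d$ commuting endomorphisms $s=(s_1,\ldots,s_d)$ can be viewed as a family of differential systems. Its member at $\beta\in\C^d$ is $N/(s-\beta)N$, the degree zero homology of the Koszul complex of $s-\beta$. Complex powers of polynomials give such a family. So do the $A$-hypergeometric systems \cite{GKZ}
\[
M_A(\beta)=D/\big(D\,I_A+D\,(E-\beta)\big),\qquad E=\sum_{j=1}^n a_j\,x_j\p_j .
\]
Here $A$ is an integer matrix whose columns $a_1,\ldots,a_n$ generate $\Z^d$, and $I_A\subset R=\C[\p_1,\ldots,\p_n]$ is the toric ideal, with quotient $S_A=\C[\N A]$.

The dependence of $M_A(\beta)$ on $\beta$ has been studied at length, usually for pointed $A$. The generic rank is a volume \cite{GKZ}, \cite{Ad}. Matusevich, Miller and Walther \cite{MMW} proved that the rank is upper semicontinuous and that it jumps exactly on an arrangement $\cE_A$, which is read off from the modules $\Ext^k_R(S_A,R)$, $k>n-d$. Berkesch \cite{Be} computed the size of the jumps.

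Finer invariants come from the weights $L=(L_x,L_\p)$ on $D$. A weight is \emph{projective} if $L_{x_j}+L_{\p_j}$ is a positive number independent of $j$. For such weights, Schulze and Walther \cite{SW} showed that the components of the $L$-characteristic variety are indexed by the faces $\tau$ of a polyhedral complex, the umbrella. They deduced the slopes along coordinate subspaces, and conjectured that the multiplicities of the components are upper semicontinuous in $\beta$. Berkesch and Fern\'andez-Fern\'andez \cite{BF} expressed these multiplicities through a spectral sequence. They introduced the set $\cE_A^{L,\tau}$ on which the multiplicity of $\tau$ jumps, conjectured a description of it, and proved a special case \cite[Section 5]{BF}. Recently, Tan \cite{Tan} proved the conjecture of Schulze and Walther, and with it the semicontinuity of Gevrey irregularity. He also showed by examples that the Gevrey jump locus can differ from $\cE_A$.

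Our subject is the location of the jumps. We allow any $A$, any rational weight with $L_{x_j}+L_{\p_j}>0$ for all $j$, and any divisor on any smooth birational model of $\C^n$. Let $\mu$ be the multiplicity of a component of a characteristic cycle, or of a slope along a divisor. Each module $\Ext^k_R(S_A,\omega_R)$, where $\omega_R$ is the graded canonical module, has a finite filtration whose factors are shifts $S_G(b)$ of the semigroup rings of faces $G$ of $A$. We prove that
\begin{equation}\label{intro}
\{\beta:\ \mu(M_A(\beta))\text{ exceeds its generic value}\}=-\bigcup\,(b+\C G),
\end{equation}
where the union runs over those factors $S_G(b)$, for $k>n-d$, such that $\mu$ does not vanish on the hypergeometric system of $G$.

In Section \ref{contig} we define contiguous families. Their relative characteristic varieties turn out to be unions of products for all the filtrations in question, see Theorem \ref{product}. For the order filtration, product structures of this kind were studied in \cite{Ma} and \cite{BVWZ}. Our proof uses only translation in the parameter, and so needs no description of the varieties.

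Section \ref{semi} deduces semicontinuity, see Theorem \ref{usc}. The passage from a product condition to semicontinuity is due to Tan \cite{Tan}, and we claim no novelty for projective weights. We give a proof because we need the statement for other filtered rings as well.

In Section \ref{fixed} we fix the parameter and identify the multiplicities of Koszul homology with the Betti numbers of a module over $\C[[s-\beta]]$, see Proposition \ref{model}. It follows that characteristic varieties and slopes do not depend on $\beta$, see Theorem \ref{allornothing} and Corollary \ref{indep}.

Section \ref{toric} combines this with the duality argument that \cite{MMW} used for the rank. Theorem \ref{main} contains Formula (\ref{intro}) and its analogue in each homological degree. Theorem \ref{BFconj} settles the conjecture of \cite{BF}, and Theorem \ref{gevrey} gives the jump loci of irregularity.

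Two systems are worked out in Section \ref{ex}, and Section \ref{phen} collects qualitative consequences.

\section{Contiguous families of $D$-modules}\label{contig}

\subsection{Definition and examples}

Modules are left modules, $0\in\N$, and $D[s]=D\otimes\C[s_1,\ldots,s_d]$. For a $\C[s]$-module $N$ and $\beta\in\C^d$, we write $H_i(N,\beta)$ for the Koszul homology of $s_1-\beta_1,\ldots,s_d-\beta_d$ on $N$.

\begin{defi}
A finitely generated $D[s]$-module $N$ is \emph{elementary}, with \emph{base} an affine subspace $W\subset\C^d$, if
\begin{itemize}
\item[(a)] the ideal of $W$ annihilates $N$;
\item[(b)] the Gelfand--Kirillov dimension of $N$ is at most $n+\dim W$;
\item[(c)] the direction of $W$ is spanned by vectors $w$ for which there is an injective $D$-linear map $T:N\to N$ with $sT=T(s+w)$.
\end{itemize}
A $D[s]$-module is \emph{contiguous} if it has a finite filtration with elementary factors.
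\end{defi}

Let $N^w$ be the module $N$ on which $s$ acts as $s+w$. Condition (c) says that $N^w$ embeds in $N$.\\

\noindent{\bf Example.} For nonzero polynomials $f_1,\ldots,f_d$, the module $D[s]f_1^{s_1}\cdots f_d^{s_d}$ is elementary with base $\C^d$. Condition (b) is Bernstein's degree count, and the substitutions $s_i\mapsto s_i+1$ give (c).\\

We now recall the Euler--Koszul construction of \cite{MMW}. We assume $\Z A=\Z^d$, but $A$ need not be pointed. Grade $R$ by $\deg\p_j=a_j$. The shift $M(b)$ of a graded module is normalized by $\deg M(b)=b+\deg M$. A \emph{face} $G$ of $A$ is the set of indices of the columns lying on a face of the cone spanned by $A$. We also write $G$ for the corresponding submatrix. The ring $S_G=\C[\N G]$ is a quotient of $S_A$, in which $\p_j=0$ for $j\notin G$.

A \emph{toric module} is a finitely generated graded $R$-module annihilated by a power of $I_A$. The graded primes of $S_A$ correspond to the faces. Hence a toric module has a \emph{toric filtration}, that is, a finite filtration with factors of the form $S_G(b)$.

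For a graded $R$-module $M$, let $N_M=D\otimes_RM$, with
\[
s_i(P\otimes m)=P\,(E_i+\deg_i m)\otimes m\qquad(m\text{ homogeneous}).
\]
This defines a $D[s]$-module, since $\p_jE=(E+a_j)\p_j$. The functor $M\mapsto N_M$ is exact, as $D$ is free over $R$. We abbreviate $H_i(N_M,\beta)$ to $H_i(M,\beta)$. Then $H_0(S_A,\beta)=M_A(\beta)$ and $H_i(M(b),\beta)=H_i(M,\beta-b)$. The \emph{system of the face} $G$ is
\begin{equation}\label{face}
H_0(S_G,0)=M_G(0)\boxtimes\C[x_j:j\notin G].
\end{equation}

\begin{prop}\label{toriccontig}
The module $N_{S_G(b)}$ is elementary with base $b+\C G$. Hence $N_M$ is contiguous for every toric module $M$.
\end{prop}

\begin{proof}
The module is cyclic. As a vector space it is $\C[x]\otimes S_G(b)$, and
\[
s(x^u\otimes m)=\sum_{j\in G}a_j\,x_jx^u\otimes\p_jm+(\deg m)\,x^u\otimes m .
\]
If a linear form $\lambda$ vanishes on $G$, then $\lambda(s)$ acts as $\lambda(b)$. This is (a). The elements $x^u\otimes\p^v$ with $|u|,|v|\le k$ span a space of dimension $O(k^{n+\dim\C G})$, and each of $x_j,\p_j,s_i$ maps the $k$-th of these spaces into the next one. This is (b). For (c), take $w=a_j$ with $j\in G$, and $T(P\otimes m)=P\otimes\p_jm$.
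\end{proof}

\subsection{Filtrations attached to weights and to divisors}

We treat two kinds of $\Z$-filtered algebras $\cD$ together. Each comes with an integer $e$ and with an exact functor $N\mapsto N^\flat$ from $D$-modules to $\cD$-modules.\\

\noindent{\bf Weights.} Let $L\in\Q^{2n}$ satisfy $L_{x_j}+L_{\p_j}>0$ for all $j$, and rescale it to be integral. Let $\cD$ be $D$ filtered by $L$, so that $\gr\cD=\C[x,\xi]$. Put $e=n$ and $N^\flat=N$.\\

\noindent{\bf Divisors.} Let $Y$ be a prime divisor on a smooth variety birational to $\C^n$. It defines a valuation $v$ on $K=\C(x)$. Choose \'etale coordinates $y,z_2,\ldots,z_n$ at the generic point of $Y=\{y=0\}$, and put $\vartheta=y\,\p/\p y$. Then $v(\vartheta f)\ge v(f)$ for $f\in K$. Given positive integers $p,q$ and $\kappa=p/q$, filter $\cD=K\langle\vartheta\rangle$ by
\[
\deg f=-q\,v(f),\qquad\deg\vartheta=p .
\]
Then $\gr\cD=\C(Y)[y^{\pm1},\eta]$, where $\eta$ is the symbol of $\vartheta$. Put $e=1$ and $N^\flat=K\otimes_{\C[x]}N$.\\

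In both cases the Rees algebra $\bigoplus_k\cD_{\le k}h^k$ is Noetherian. In the first case it is an iterated Ore extension of $\C[h]$. In the second it is an Ore extension of $\mathcal O_v[h,(yh^{-q})^{\pm1}]$.

Let $B$ be a finitely generated commutative $\C$-algebra, placed in degree $0$. The Rees algebra of $\cD\otimes B$ is again Noetherian, so the usual theory of good filtrations applies, see \cite[Section 1]{Gi}. Thus a finitely generated $\cD\otimes B$-module $V$ has a characteristic variety
\[
\Ch V=\operatorname{supp}\gr V\subset\Spec(\gr\cD\otimes B).
\]
This variety and the lengths of $\gr V$ at its generic points are independent of the good filtration. A good filtration induces good filtrations on submodules and quotients, so that these varieties and lengths are additive in short exact sequences.

\begin{defi}
We say that $V$ has \emph{product support} if $\Ch V\subset\Lambda\times\Spec B$ for a closed set $\Lambda\subset\Spec\gr\cD$ of dimension at most $e$.
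\end{defi}

This property passes to subquotients and to extensions.

\subsection{Product theorem and multiplicities}

\begin{theo}\label{product}
Let $N$ be elementary with base $W$, and let $\cD$ be of either kind. Then $N^\flat$ is finitely generated over $\cD[s]$, and $\Ch N^\flat=\Lambda\times W$ with $\dim\Lambda\le e$. In particular, $N^\flat$ has product support whenever $N$ is contiguous.
\end{theo}

\begin{proof}
Assume for the moment that $N^\flat$ is finitely generated, which is clear for weights. Let $J\subset(\gr\cD)[s]$ be the radical ideal of $\Ch N^\flat$. It contains the ideal of $W$. Let $g\in J$, and let $w$ be as in (c). Since $N^w$ embeds in $N$, the element $g$ acts nilpotently on $\gr(N^w)^\flat$. This means that $g(s+w)\in J$. Hence $g(s+mw)\in J$ for all $m\in\N$, and by interpolation in $m$ the derivative of $g$ along $w$ lies in $J$. The image of $J$ in the polynomial ring $\gr\cD\otimes\C[W]$ over $\gr\cD$ is therefore stable under all partial derivatives. Such an ideal is generated by its intersection with $\gr\cD$. So $\Ch N^\flat=\Lambda\times W$ for some $\Lambda$, and it remains to bound $\dim\Lambda$.

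Consider a weight, and suppose that $\Ch N$ is nonempty, of dimension $\delta$. There is $u\in N$ whose symbol generates a submodule of $\gr N$ of dimension $\delta$. Applied to this symbol, the monomials in $x,\xi,s$ of total degree at most $k$ give at least $ck^\delta$ independent homogeneous elements, for some $c>0$. The corresponding elements $x^\alpha\p^{\alpha'}s^{\alpha''}u$ are independent in $N$. By (b) we get $\delta\le n+\dim W$, that is, $\dim\Lambda\le n$.

Apply this to the order filtration. Here $\Lambda$ is conic in $\xi$, so over a dense open subset of $\C^n$ it lies in the zero section. Hence $K\otimes\gr N$ is finitely generated over $K[s]$. The filtration is bounded below, so $K\otimes N$ is finitely generated over $K[s]$ as well.

Now consider a divisor. We have just proved the finite generation assumed at the start. Moreover, for $u\in N^\flat$, the elements $u,\vartheta u,\vartheta^2u,\ldots$ are linearly dependent over the domain $K\otimes\C[W]$. Each generator of $N^\flat$ is thus annihilated by a nonzero element of $\cD\otimes\C[W]$. The product of the symbols of these elements is nonzero and vanishes on $\Lambda\times W$. So $\Lambda$ is a proper closed subset of an irreducible surface, and $\dim\Lambda\le1$.
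\end{proof}

If $N$ is contiguous, then $H_i(N,\beta)$ is a subquotient of a finite sum of copies of $N$ and is annihilated by $s-\beta$. By the theorem it is holonomic. Conversely, a holonomic module $Q$ with $s=0$ is elementary with base a point, so $\dim\Ch Q^\flat\le e$.

\begin{defi}
Let $\cD$ be of either kind, and let $Z\subset\Spec\gr\cD$ be irreducible and closed of dimension $e$, with prime ideal $\fp$. For a finitely generated $\cD$-module $V$ with $\dim\Ch V\le e$, let $m_Z(V)$ be the length of $(\gr V)_\fp$. The function $\mu(Q)=m_Z(Q^\flat)$ on holonomic $D$-modules is called a \emph{multiplicity}.
\end{defi}

Multiplicities are $\N$-valued and additive. For a weight $L$ they are the coefficients of the $L$-characteristic cycle.

For a divisor they encode the Newton polygon. Choose a cyclic vector and write $Q^\flat=\cD/\cD P$, with $P=\sum f_i\vartheta^i$. The Newton polygon of $Q$ along $Y$ is the one built on the points $(i,v(f_i))$; it does not depend on the choices made \cite{ABC}. Let $r_{Y,\kappa}(Q)$ be the width of its edge of slope $\kappa>0$. We call $\kappa$ a \emph{slope} of $Q$ along $Y$ if this width is not zero. The symbol of $P$ consists of the terms that minimize $v(f_i)-\kappa i$, and $\gr Q^\flat$ is the quotient of $\gr\cD$ by this symbol. Factoring the symbol, we obtain
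\begin{equation}\label{width}
r_{Y,\kappa}(Q)=\sum_{Z\ne\{\eta=0\}}\deg_\eta(Z)\,m_Z(Q^\flat),
\end{equation}
where $\deg_\eta(Z)$ is the degree in $\eta$ of an irreducible equation of $Z$. For a set $\Sigma$ of positive rational numbers we put
\[
\operatorname{irr}_Y^\Sigma(Q)=\sum_{\kappa\in\Sigma}\kappa\,r_{Y,\kappa}(Q).
\]

\noindent{\bf Remark.} Let $Y$ be a hypersurface of $\C^n$, let $\sigma>1$, and take $\Sigma=\{\kappa:1+1/\kappa\le\sigma\}$. By the Gevrey index theorems \cite{Ra}, \cite{LM1}, \cite{LM2}, the number $\operatorname{irr}_Y^\Sigma(Q)$ is the dimension, at a general point of $Y$, of the space of solutions of $Q$ in Gevrey series of order $\sigma$ along $Y$ modulo convergent series. We use this only to interpret the results.

\section{Multiplicities as functions of the parameter}\label{semi}

Fix $\cD$, $Z$ and $\fp$ as above. The next proposition is a specialization formula, compare \cite{Tan}.

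\begin{prop}\label{euler}
Let $B$ be the ring of a smooth irreducible affine variety, and let $V$ be a finitely generated $\cD\otimes B$-module with product support. There is an integer $\rho(V)$ such that
\[
\sum_i(-1)^i\,m_Z\big(\Tor_i^B(V,\C_b)\big)=\rho(V)
\]
for every closed point $b$. For $b$ in a dense open set, the terms with $i>0$ vanish.
\end{prop}

\begin{proof}
Choose a good filtration, and let $\Gamma$ be the localization of $\gr V$ at $\gr\cD\setminus\fp$. By the support condition, a power of $\fp$ annihilates $\Gamma$. The finitely many nonzero modules $\Gamma_a=\fp^a\Gamma/\fp^{a+1}\Gamma$ are finitely generated over the regular domain $k(\fp)\otimes B$, where $k(\fp)$ is the residue field. Let $\rho(V)$ be the sum of their ranks.

After shrinking $\Spec B$ around $b$, we may assume that the ideal of $b$ is generated by a regular sequence $t$. Over a regular local ring, the Euler characteristic of the Koszul complex of a regular system of parameters is the rank. Hence
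\begin{equation}\label{chigr}
\sum_i(-1)^i\operatorname{length}H_i(t;\Gamma)=\rho(V).
\end{equation}
The $\Gamma_a$ become free after inverting some nonzero $g\in k(\fp)\otimes B$. Expanding $g$ in a $\C$-basis of $k(\fp)$, we see that $g(b)\ne0$ on a dense open set of complex points. At these points $H_i(t;\Gamma)=0$ for $i>0$.

We compare $H_i(t;\Gamma)$ with $H_i(t;V)=\Tor_i^B(V,\C_b)$. Let $\mathcal H_i$ be the Koszul homology of $t$ on the Rees module of $V$. It is finitely generated over the Rees algebra of $\cD$. Let $\mathcal T_i$ be its $h$-power torsion. Then $\mathcal H_i/\mathcal T_i$ is the Rees module of a good filtration on $H_i(t;V)$, and there are exact sequences
\begin{gather*}
0\to\mathcal H_i/h\mathcal H_i\to H_i(t;\gr V)\to\ker(h|\mathcal T_{i-1})\to0,\\
0\to\mathcal T_i/h\mathcal T_i\to\mathcal H_i/h\mathcal H_i\to\gr H_i(t;V)\to0 .
\end{gather*}
All their terms have finite length at $\fp$. The $h$-adic filtration of $\mathcal T_i$ is finite, and its factors are quotients of $\mathcal T_i/h\mathcal T_i$. So $\mathcal T_i$ has finite total length at $\fp$, and the kernel and the cokernel of $h$ on $\mathcal T_i$ have the same length $\ell_i$. Thus
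\[
\operatorname{length}H_i(t;\Gamma)=m_Z(H_i(t;V))+\ell_i+\ell_{i-1}\qquad(i\in\Z).
\]
The $\ell_i$ cancel in (\ref{chigr}), which gives the first claim. They are nonnegative, which gives the second.
\end{proof}

For an additive function $\mu$ on holonomic modules we write $\mu_i(N,\beta)=\mu(H_i(N,\beta))$.

\begin{theo}\label{usc}
Let $N$ be contiguous and let $\mu$ be a multiplicity. Each function $\beta\mapsto\mu_i(N,\beta)$ is upper semicontinuous in the Zariski topology. The sum $\sum_i(-1)^i\mu_i(N,\beta)$ is constant and equals the generic value of $\mu_0(N,\beta)$.
\end{theo}

\begin{proof}
The second claim follows from Theorem \ref{product} and Proposition \ref{euler} with $B=\C[s]$.

For the first, let $\varphi:\Spec B\to\C^d$ be a morphism from a smooth irreducible affine variety. The Koszul complex of $s-\varphi$ on $N^\flat\otimes_\C B$ consists of free $B$-modules, and its fibre at $b$ computes $H_i(N,\varphi(b))^\flat$. Its homology modules $V_i$ are subquotients of finite sums of copies of $N^\flat\otimes B$, and $s$ acts on them through $B$. So they are finitely generated over $\cD\otimes B$ and have product support. There is a spectral sequence
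\[
\Tor^B_k(V_i,\C_b)\ \Longrightarrow\ H_{i+k}(N,\varphi(b))^\flat .
\]
By Proposition \ref{euler}, $\mu_i(N,\varphi(b))=\rho(V_i)$ for general $b$. If $\Spec B$ is a curve, only $k=0,1$ occur, and for every $b$ we get
\[
\mu_i(N,\varphi(b))\ \ge\ m_Z(V_i\otimes_B\C_b)\ \ge\ \rho(V_i).
\]

Thus $\mu_i(N,\cdot)$ is constant on a dense open subset of each irreducible subvariety, and so it is constructible. On each irreducible curve it is nowhere smaller than its generic value, as one sees on the normalization. A constructible function with this property is upper semicontinuous.
\end{proof}

\section{Koszul homology at a fixed parameter}\label{fixed}

Fix $\beta$, with maximal ideal $\fm\subset\C[s]$, and put $\mathcal O=\C[[s-\beta]]$. Let $\mathcal C$ be the category of finitely generated $D[s]$-modules $N$ for which $N/\fm N$ is holonomic. It contains the contiguous modules. The Artin--Rees lemma holds for $\fm$, because $\fm$ is central and $D[s]$ is Noetherian. Hence $\mathcal C$ is closed under subquotients.

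We shall realize an additive function as the dimension of a solution space, and then keep the joint generalized eigenspace of $s$ for the eigenvalue $\beta$.

\begin{prop}\label{model}
Let $\mu$ be any additive $\N$-valued function on holonomic $D$-modules. There is an exact $\C[s]$-linear functor $\mathcal F$ from $\mathcal C$ to finitely generated $\mathcal O$-modules, such that $\mu_i(N,\beta)$ is the $i$-th Betti number of $\mathcal F(N)$.
\end{prop}

\begin{proof}
For each isomorphism class of simple holonomic modules $Q$, take $\mu(Q)$ copies of the injective hull of $Q$. Let $I$ be the direct sum of all these modules. It is injective, since $D$ is Noetherian. Simple $D$-modules have only scalar endomorphisms, so $\dim\Hom_D(Q,I)=\mu(Q)$ for simple holonomic $Q$. By additivity this holds for all holonomic $Q$.

Put
\[
\mathcal S(N)=\varinjlim_k\Hom_D(N/\fm^kN,I).
\]
For $N'\subset N$, the filtrations $\fm^kN'$ and $N'\cap\fm^kN$ are cofinal. Together with the injectivity of $I$, this shows that $\mathcal S$ is exact. Every element of $\mathcal S(N)$ is annihilated by a power of $\fm$, and the socle $\Hom_D(N/\fm N,I)$ is finite-dimensional. Hence $\mathcal S(N)$ is an Artinian $\mathcal O$-module. By Matlis duality, $\mathcal F(N)=\Hom_\C(\mathcal S(N),\C)$ is finitely generated over $\mathcal O$.

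The functor $\mathcal F$ is exact and $\C[s]$-linear, so it commutes with Koszul homology. Therefore $\Tor_i^{\mathcal O}(\mathcal F(N),\C)=\mathcal F(H_i(N,\beta))$. Since $\fm$ annihilates $H_i(N,\beta)$, this space has dimension $\mu_i(N,\beta)$.
\end{proof}

\begin{cor}\label{betti}
Let $\mu$ be as in Proposition \ref{model}, and let $N\in\mathcal C$.
\begin{itemize}
\item[(i)] If $\mu_i(N,\beta)=0$ for some $i\ge0$, then $\mu_j(N,\beta)=0$ for all $j\ge i$.
\item[(ii)] We have $\mu_0(N,\beta)\ge\sum_i(-1)^i\mu_i(N,\beta)$, with equality if and only if $\mu_1(N,\beta)=0$.
\item[(iii)] For a submodule $N'\subset N$, we have $\mu_0(N,\beta)=0$ if and only if $\mu_0(N',\beta)=\mu_0(N/N',\beta)=0$.
\end{itemize}
\end{cor}

\begin{proof}
A minimal free resolution stops at its first zero term, which gives (i). In (ii), the left side is the minimal number of generators of $\mathcal F(N)$ and the right side is its rank. They agree exactly when $\mathcal F(N)$ is free. For (iii), note that $\mu_0(N,\beta)=0$ means $\mathcal F(N)=0$, and use exactness.
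\end{proof}

\begin{theo}\label{allornothing}
Let $N$ be elementary with base $W$, and let $\mu$ be a multiplicity. The set $\{\beta:\mu_0(N,\beta)>0\}$ is either empty or equal to $W$.
\end{theo}

\begin{proof}
This set is contained in $W$, and it is closed by Theorem \ref{usc}. Let $w$ be as in (c). Since $H_0(N^w,\beta+w)=H_0(N,\beta)$ and $N^w$ embeds in $N$, Corollary \ref{betti}(iii) shows that the set is stable under adding $w$. The semigroup generated by these vectors is Zariski dense in the direction of $W$.
\end{proof}

\begin{cor}\label{indep}
Let $N$ be elementary with base $W$. The $L$-characteristic variety of $H_0(N,\beta)$, for any weight $L$, and its set of slopes along any divisor $Y$, are independent of $\beta\in W$. This applies in particular to $M_A(\beta)$, with $W=\C^d$.
\end{cor}

\begin{proof}
Every component of an $L$-characteristic variety has dimension at least $n$ \cite{Sm}. For a holonomic module, the variety is thus the union of the $Z$ with $m_Z>0$. For the slopes, use Equation (\ref{width}).
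\end{proof}

\section{Koszul homology associated with toric modules}\label{toric}

\subsection{The jump formula}

Let $\varepsilon=a_1+\cdots+a_n$ and $\omega_R=R(\varepsilon)$. For a toric module $M$, put
\[
\omega^j(M)=\Ext_R^{n-d+j}(M,\omega_R).
\]
These modules are toric, and they vanish unless $0\le j\le d$.

Let $\iota$ be the anti-automorphism of $D$ with $\iota(x_j)=-x_j$ and $\iota(\p_j)=\p_j$. It fixes $R$, and $\iota(E)=-E-\varepsilon$. For holonomic $Q$, let $Q^*$ be $\Ext^n_D(Q,D)$, made into a left module by $\iota$. This is an exact duality on holonomic modules, and the other $\Ext^k_D(Q,D)$ vanish. If $\mu$ is additive, so is $\mu^*(Q)=\mu(Q^*)$, and $\mu^{**}=\mu$.

The spectral sequence in the next proof, and the use of its corner term, come from \cite[Section 6]{MMW}.

\begin{prop}\label{dual}
For every additive $\N$-valued function $\mu$, every toric module $M$ and every $\beta$,
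\[
\sup\{i:\mu_i(M,\beta)>0\}=\sup\{j:\mu_0^*(\omega^j(M),-\beta)>0\},
\]
where $\sup\varnothing=-\infty$.
\end{prop}

\begin{proof}
Let $F_\bullet$ be a resolution of $M$ by finitely generated graded free $R$-modules. The total Koszul complex of $s-\beta$ on $N_{F_\bullet}$ consists of finitely generated free $D$-modules, and its homology modules $H_k(M,\beta)$ are holonomic. So its $D$-dual has cohomology $H_k(M,\beta)^*$ in degree $n+k$.

On $N_{R(b)}=D$, the operator $s-\beta$ is right multiplication by $E+b-\beta$. After applying $\iota$, its transpose is right multiplication by $-(E+\varepsilon-b+\beta)$. This is the operator $-(s+\beta)$ on $N_{R(\varepsilon-b)}$, and $R(\varepsilon-b)=\Hom_R(R(b),\omega_R)$. Up to signs and a shift by $d$, the dual complex is therefore the total Koszul complex of $s+\beta$ on $N_{\Hom(F_\bullet,\omega_R)}$. Taking cohomology along the resolution first, we get a spectral sequence with second page
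\[
H_i(\omega^j(M),-\beta)\ \Longrightarrow\ H_{j-i}(M,\beta)^* .
\]
Its differentials go from $(i,j)$ to $(i-r,j-r+1)$, with $r\ge2$.

Let $j_0$ be the right side of the claimed equality. By Corollary \ref{betti}(i), the function $\mu^*$ vanishes on all terms with $j>j_0$. Hence $\mu_k(M,\beta)=0$ for $k>j_0$. If $j_0$ is finite, no differential leaves the term $(0,j_0)$, and those that reach it start at terms with $j>j_0$. So $\mu^*$ stays positive on this term, and $\mu_{j_0}(M,\beta)>0$.
\end{proof}

\begin{defi}
For a multiplicity $\mu$, let $\cG(\mu)$ be the set of faces $G$ such that $\mu$ is positive on the system (\ref{face}) of $G$. For a set $\cG$ of faces and a module $M$ with a toric filtration, let $\qdeg_\cG(M)$ be the union of the spaces $b+\C G$ over the factors $S_G(b)$ with $G\in\cG$.
\end{defi}

If $G\subset G'$, then $S_G$ is a quotient of $S_{G'}$. So $G\in\cG(\mu)$ implies $G'\in\cG(\mu)$. The next lemma shows in particular that $\qdeg_{\cG(\mu)}(M)$ does not depend on the toric filtration.

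\begin{lem}\label{support}
For a multiplicity $\mu$ and a toric module $M$,
\[
\{\beta:\mu_0(M,\beta)>0\}=\qdeg_{\cG(\mu)}(M)=\{\beta:\mu^*_0(M,\beta)>0\}.
\]
\end{lem}

\begin{proof}
By Corollary \ref{betti}(iii) and a shift, we may assume $M=S_G$. All three sets then lie in $\C G$. The first equality follows from Proposition \ref{toriccontig} and Theorem \ref{allornothing}, and so it holds for all toric modules.

Let $\beta\in\C G$. Apply Proposition \ref{dual} to $\mu^*$, and use Corollary \ref{betti}(i) and the first equality. We find that $\mu_0^*(S_G,\beta)>0$ if and only if $-\beta\in\qdeg_{\cG(\mu)}(\omega^j(S_G))$ for some $j$. The $\omega^j(S_G)$ are $S_G$-modules, so the faces of their factors are contained in $G$. If $G\notin\cG(\mu)$, none of these faces lies in $\cG(\mu)$, and the condition fails.

Suppose that $G\in\cG(\mu)$. For $j=d-\dim\C G$, the module $\omega^j(S_G)$ is nonzero at the generic point of $\Spec S_G$, so it has a factor $S_G(b)$. We claim that $b\in\Z G$. Resolve $S_G$ by the tensor product of a resolution over $\C[\p_l:l\in G]$, with shifts in $\Z G$, and the Koszul complex of the remaining $\p_l$. The dual of this Koszul complex has its cohomology in degree $-\sum_{l\notin G}a_l$. After the shift by $\varepsilon$, all degrees of $\omega^j(S_G)$ lie in $\Z G$, as claimed. Thus $-\beta\in b+\C G$, and the condition holds.
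\end{proof}

\begin{theo}\label{main}
Let $M$ be a toric module, and let $\mu$ be a multiplicity attached to any weight or to any divisor. For each $i\ge0$,
\[
\{\beta:\mu_i(M,\beta)>0\}=-\bigcup_{j\ge i}\qdeg_{\cG(\mu)}\big(\omega^j(M)\big).
\]
The set on which $\mu_0(M,\beta)$ exceeds its generic value is the one obtained for $i=1$.
\end{theo}

\begin{proof}
By Corollary \ref{betti}(i) and Proposition \ref{dual}, we have $\mu_i(M,\beta)>0$ if and only if $\mu_0^*(\omega^j(M),-\beta)>0$ for some $j\ge i$. Lemma \ref{support} turns this into the formula. The last claim follows from Theorem \ref{usc} and Corollary \ref{betti}(ii).
\end{proof}

For a set $\tau$ of indices, let $R^\tau=R[\p_l^{-1}:l\in\tau]$ and $S_A^\tau=R^\tau\otimes_RS_A=\C[\N A+\Z\tau]$.

\begin{cor}\label{CM}
The function $\mu(M_A(\beta))$ is constant if and only if $S_A^G$ is Cohen--Macaulay for every $G\in\cG(\mu)$.
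\end{cor}

\begin{proof}
The domain $S_A^\tau$ has codimension $n-d$ in the regular ring $R^\tau$. So it is Cohen--Macaulay if and only if $R^\tau\otimes\omega^j(S_A)=0$ for all $j\ge1$. This means that no factor of these $\omega^j(S_A)$ has a face containing $\tau$. Since $\cG(\mu)$ is closed under passing to larger faces, the claim follows from Theorem \ref{main}.
\end{proof}

\subsection{Characteristic cycles and irregularity}

Let $A$ be pointed and let $L$ be projective. The umbrella $\Phi_A^L$ consists of the sets $\tau$ for which some linear form $\lambda$ satisfies $\lambda(a_j)=L_{\p_j}$ for $j\in\tau$ and $\lambda(a_j)<L_{\p_j}$ for $j\notin\tau$. Let $C_A^\tau$ be the closure of the set of $(x,\xi)$ such that
\[
\xi_j=0\ \ (j\notin\tau),\qquad\xi_j=t^{a_j}\ \ (j\in\tau)\ \text{ for some }t\in(\C^*)^d,\qquad\sum_{j\in\tau}a_jx_j\xi_j=0 .
\]
By \cite[Corollary 4.12]{SW}, for every $\beta$ the components of the $L$-characteristic variety of $M_A(\beta)$ are exactly the $C_A^\tau$ with $\tau\in\Phi_A^L$. The set $\cE_A^{L,\tau}$ consists of the parameters at which the multiplicity of $C_A^\tau$ exceeds its generic value.

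\begin{theo}\label{BFconj}
For $\tau\in\Phi_A^L$, the set $\cE_A^{L,\tau}$ is the Zariski closure of
\[
-\deg\ \bigoplus_{k>n-d}\Ext^k_{R^\tau}\big(S_A^\tau,R^\tau(\varepsilon)\big),
\]
where $\deg$ denotes the set of degrees of the nonzero graded pieces. In particular, $\cE_A^{L,\tau}$ is empty if and only if $\C[\N A+\Z\tau]$ is Cohen--Macaulay.
\end{theo}

\begin{proof}
Let $\mu$ be the multiplicity of $C_A^\tau$. We show that $\cG(\mu)=\{G:\tau\subset G\}$. If $l\in\tau\setminus G$, then $\xi_l$ vanishes on the characteristic variety of the system (\ref{face}) but not on $C_A^\tau$, so $G\notin\cG(\mu)$. If $\tau\subset G$, then $\tau\in\Phi_G^L$, and $C_A^\tau$ is the product of $C_G^\tau$ with the zero section in the other variables. The result of \cite{SW}, applied to $G$, gives $G\in\cG(\mu)$.

Now localize a toric filtration of $\omega^j(S_A)$. A factor $S_G(b)$ disappears if $\tau\not\subset G$. Otherwise its set of degrees becomes $b+\N G+\Z\tau$, which is Zariski dense in $b+\C G$. Hence $\qdeg_{\cG(\mu)}(\omega^j(S_A))$ is the Zariski closure of $\deg(R^\tau\otimes\omega^j(S_A))$. Since Ext commutes with localization here, Theorem \ref{main} gives the formula. The last claim follows as in Corollary \ref{CM}.
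\end{proof}

We turn to irregularity, where $A$ is again arbitrary.

\begin{theo}\label{gevrey}
Let $Y$ be a prime divisor on a smooth birational model of $\C^n$, and let $\Sigma$ be a set of positive rational numbers. Let $\cG$ be the set of faces whose system has a slope in $\Sigma$ along $Y$. The function $\beta\mapsto\operatorname{irr}_Y^\Sigma(M_A(\beta))$ is upper semicontinuous, and it exceeds its generic value exactly on
\[
-\bigcup_{j\ge1}\qdeg_\cG\big(\omega^j(S_A)\big).
\]
It is constant if and only if $\C[\N A+\Z G]$ is Cohen--Macaulay for every $G\in\cG$.
\end{theo}

\begin{proof}
By Equation (\ref{width}), $\operatorname{irr}_Y^\Sigma$ is a sum of multiplicities $\mu$ with positive coefficients, and $\cG$ is the union of their sets $\cG(\mu)$. Only finitely many of these $\mu$ are nonzero on $M_A(0)$. The others vanish on every $M_A(\beta)$ by Theorem \ref{allornothing}, and they have $\cG(\mu)=\varnothing$. A finite positive combination of upper semicontinuous functions is upper semicontinuous, and it jumps exactly where one of its terms does. It remains to apply Theorems \ref{usc} and \ref{main} and Corollary \ref{CM}.
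\end{proof}

\noindent{\bf Remark.} For pointed $A$ and $Y=\{x_l=0\}$, the set $\cG$ is combinatorial. The system of a face $G$ has no slope along $Y$ unless $l\in G$ and $G\setminus\{l\}$ spans $\C G$. In that case, by \cite{SW} and \cite{FF}, its slopes are the numbers $\kappa>0$ with
\[
1+1/\kappa=\lambda(a_l),
\]
where $\lambda=1$ is the equation of a facet, not containing $0$, of the convex hull of $0$ and the $a_j$ with $j\in G\setminus\{l\}$.

\section{Slopes and jump loci of two systems}\label{ex}

\noindent{\bf Example 1.} Irregularity does occur along hypersurfaces other than the coordinate hyperplanes. Let
\[
A=\begin{pmatrix}2&1&0&1\\0&1&2&0\end{pmatrix},\qquad\Delta=4x_1x_3-x_2^2 .
\]
The Gaussian integral of $\exp(x_1t_1^2+x_2t_1t_2+x_3t_2^2+x_4t_1)$ is a constant multiple of $\phi=\Delta^{-1/2}\exp(-x_3x_4^2/\Delta)$. This function solves $M_A(-1,-1)$. So $K\otimes M_A(-1,-1)$ has the quotient $K\phi$, which has slope $1$ along $\Delta=0$. By Corollary \ref{indep}, every $M_A(\beta)$ has slope $1$ along this quadric.\\

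\noindent{\bf Example 2.} Let
\[
A=\begin{pmatrix}2&4&0&0&1&2&1&0&1&0\\0&0&2&6&1&1&2&0&0&1\\0&0&0&0&0&0&0&1&1&1\end{pmatrix},
\]
with faces $G_1=\{1,2\}$ and $G_2=\{3,4\}$. The semigroup $\N A$ is obtained from $\N^3$ by removing the odd multiples of the basis vectors $e_1$ and $e_2$. There is thus an exact sequence
\[
0\to S_A\to\C[\N^3]\to S_{G_1}(e_1)\oplus S_{G_2}(e_2)\to0 .
\]
The middle term is Cohen--Macaulay of dimension $3$, and each $S_{G_k}$ is a polynomial ring in one variable. Hence $\omega^1(S_A)=S_{G_1}(b_1)\oplus S_{G_2}(b_2)$ with $b_k\in\Z e_k$, and $\omega^j(S_A)=0$ for $j\ge2$.

By Theorem \ref{BFconj}, the set $\cE_A^{L,\tau}$ is $\C e_1\cup\C e_2$ for $\tau=\varnothing$. It is $\C e_k$ for $\varnothing\ne\tau\subset G_k$, and it is empty in all other cases.

The systems of $G_1$ and $G_2$ are given by the ordinary equations
\[
2\phi''+z\phi'=0,\quad z=x_1x_2^{-1/2},\qquad\qquad3\phi'''+z\phi'=0,\quad z=x_3x_4^{-1/3}.
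\]
Their only singular point is $z=\infty$, with slope $2$ and $3/2$ respectively. Let $Y$ be any divisor, with valuation $v$. By Theorem \ref{gevrey}, the width $r_{Y,\kappa}(M_A(\beta))$ jumps along $\C e_1$ if $\kappa=-v(x_1^2/x_2)$, along $\C e_2$ if $2\kappa=-v(x_3^3/x_4)$, and nowhere else. For instance, the irregularity along $x_2=0$ and along $x_1=\infty$ jumps exactly on $\C e_1$. Along $x_4=0$ and along $x_3=\infty$ it jumps exactly on $\C e_2$.

\section{Jump phenomena}\label{phen}

A multiplicity enters Theorem \ref{main} only through the set of faces on whose systems it is nonzero. For pointed $A$ this has the following consequences.

\begin{enumerate}
\item As the weight and the divisor vary, only finitely many jump loci occur. Each of them is a finite union of translates of spans of faces, and is contained in the locus $\cE_A$ where the rank jumps.

\item The set $\cE_A^{L,\tau}$ depends only on the smallest face of $A$ that contains $\tau$. It does not depend on the projective weight $L$ with $\tau\in\Phi_A^L$, and it can only shrink as $\tau$ grows. In particular $\cE_A^{L,\varnothing}=\cE_A$ for every projective $L$. The size of the jumps does depend on $L$, see \cite[Section 4]{BF}.

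\item The domain $S_A$ is Cohen--Macaulay in codimension one, so only faces of codimension at least two contribute. If the systems of these faces have no slope along $Y$, then all the widths $r_{Y,\kappa}(M_A(\beta))$ are constant, whatever the rank does. This is always so for $d=2$. More generally, Theorem \ref{gevrey} characterizes the matrices with the property exhibited in \cite{Tan}, that the rank jumps while the Gevrey dimensions do not.
\end{enumerate}

Finally, contiguity cannot be replaced by product support for the order filtration alone. For $n=d=1$, the family $D[s]/D[s](\p-sx)$ has product support for this filtration, and its rank is constant. Its slope $2$ at infinity nevertheless disappears at $\beta=0$. For the weight $L=(2,1)$, its characteristic variety is $\{x=0\}$ for $\beta\ne0$ and $\{\xi=0\}$ for $\beta=0$. So both semicontinuity and independence of the parameter fail for this family.

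\end{document}
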